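\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\lk}{\mathrm{link}}
\newcommand{\st}{\mathrm{star}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{Weak rotation systems and untwisted mediangle graphs: recognising the Cayley graphs of periagroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Genevois proved that the graph underlying a rotation system is the Cayley graph of a periagroup, and that such a graph is mediangle. We strengthen both statements. The first remains true when the rotations are not assumed to be unique, to act freely, or to form a conjugation-invariant family. The second becomes an equivalence once a local condition is added. We also determine which mediangle graphs are gated subgraphs of Cayley graphs of periagroups. As applications, we extend Marc's classification of mirror graphs to infinite graphs, and we show that the standard Cayley graph of every finitely generated Coxeter group is local-to-global rigid.
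\end{abstract}

\tableofcontents

\section{Introduction}

A Coxeter group can be recognised from an action on a graph in which every edge is flipped by exactly one member of a conjugation-invariant set of separating reflections \cite[Chapter~3]{Davis}. Genevois \cite{Gen} extended this characterisation so as to include graph products of groups. He replaces edges with \emph{cliques}, i.e.\ maximal complete subgraphs, and reflections with subgroups. A \emph{rotation system} consists of a group $G$ acting on a connected graph $X$ and a conjugation-invariant family $\mathcal{R}$ of subgroups generating $G$, subject to three requirements. On each clique $C$, exactly one member $R_C$ of $\mathcal{R}$ acts freely and transitively. Every member of $\mathcal{R}$ is some $R_C$. Finally, the vertices of $C$ are pairwise separated by the edges of the cliques $Q$ with $R_Q=R_C$.

The main theorem of \cite{Gen} links rotation systems to a class of groups, the \emph{periagroups}, and to a class of graphs, the \emph{mediangle graphs}. Both are defined below.

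\begin{thm}[{\cite[Theorem~1.1]{Gen}}]\label{thm:Gen}
In a rotation system, $G$ is a periagroup whose vertex-groups are the $R_C$ for the cliques $C$ containing a given vertex, and $X$ is its Cayley graph. Conversely, the Cayley graph of a periagroup is mediangle, and the conjugates of the vertex-groups form a rotation system on it.
\end{thm}

This statement has two limitations. On the dynamical side, it applies only after the rotations of the various cliques have been chosen coherently, and an infinite graph may offer uncountably many choices for each clique. On the geometric side, the implication goes one way only. A mediangle graph need not even embed as a gated subgraph in the Cayley graph of a periagroup, and \cite[Question~7.3]{Gen} asks which ones do. The purpose of this article is to remove both limitations.

\begin{thm}\label{thm:Main}
For a connected graph $X$, the following are equivalent:
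\begin{itemize}
\item[(i)] there is a weak rotation system $G\curvearrowright X$;
\item[(ii)] $X$ is isomorphic to the Cayley graph of a periagroup;
\item[(iii)] $X$ is an untwisted mediangle graph.
\end{itemize}
Moreover, the group $G$ in (i) is vertex-transitive. If it acts freely on the vertices, then it is a periagroup whose vertex-groups are the stabilisers of the cliques containing a given vertex, and $X$ is its Cayley graph.
\end{thm}

\begin{thm}\label{thm:Gated}
A connected graph is isomorphic to a gated subgraph of the Cayley graph of a periagroup if and only if it is mediangle and satisfies the Angle and Holonomy Conditions.
\end{thm}

No finiteness assumption is made on the graphs. We now explain the terms used in these statements.

\paragraph{Weak rotation systems.} From the definition of a rotation system, we keep only transitivity and separation.

\begin{definition}\label{def:Weak}
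An action of a group $G$ on a connected graph $X$ is a \emph{weak rotation system} if every clique $C$ belongs to some set of cliques $\B_C$ such that:
\begin{itemize}
\item after deleting the edges of the cliques in $\B_C$, the vertices of $C$ lie in pairwise distinct components;
\item the subgroup $\{g\in G\mid gQ=Q \text{ for all } Q\in\B_C\}$ is transitive on the vertices of~$C$.
\end{itemize}
\end{definition}

Each clique is tested on its own: no relation is required between the data attached to two different cliques.

\paragraph{Periagroups.} A \emph{diagram} is a set $\Gamma$ with a symmetric map $\lambda:\Gamma\times\Gamma\to\{1,2,\ldots,\infty\}$ and, for each $u\in\Gamma$, a cardinal $|u|\geq2$ called its \emph{size}. We require that $\lambda(u,v)=1$ exactly when $u=v$, and that $|u|=|v|=2$ whenever $2<\lambda(u,v)<\infty$. We set $\st(u):=\{v\mid\lambda(u,v)<\infty\}$. An \emph{embedding} of diagrams is a map preserving $\lambda$ and the sizes; it is automatically injective.

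Write $\langle a,b\rangle^k$ for the alternating word $aba\cdots$ of length $k$. Given groups $G_u$ of cardinality $|u|$, the \emph{periagroup} over $\Gamma$ with \emph{vertex-groups} $G_u$ is the quotient of their free product by the relations
$$\langle a,b\rangle^{\lambda(u,v)}=\langle b,a\rangle^{\lambda(u,v)}\qquad \big(1<\lambda(u,v)<\infty,\ a\in G_u\setminus\{1\},\ b\in G_v\setminus\{1\}\big).$$
Its \emph{Cayley graph} $Y(\Gamma)$ is always taken with respect to $\bigcup_u G_u\setminus\{1\}$. If all the sizes are $2$, the group is a Coxeter group and $Y(\Gamma)$ is a \emph{Coxeter graph}. If $\lambda$ takes its values in $\{1,2,\infty\}$, the group is a graph product.

\paragraph{Untwisted mediangle graphs.} Call a convex cycle of even length a \emph{polygon}, and let $I(x,y)$ be the union of the geodesics from $x$ to $y$. Following \cite{Gen}, a connected graph is \emph{mediangle} if it has the next four properties.
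\begin{itemize}
\item (Triangle condition.) Two adjacent vertices equidistant from a vertex $o$ have a common neighbour closer to $o$.
\item There is no induced $K_4$ minus an edge. Equivalently, each edge lies in a single clique.
\item (Cycle condition.) If two distinct neighbours $x,y$ of $z$ are closer to $o$ than $z$ is, then $[z,x]$ and $[z,y]$ lie in a polygon whose vertex opposite to $z$ is in $I(o,x)\cap I(o,y)$.
\item Distinct polygons share at most one edge.
\end{itemize}
In such a graph, the set $\lk(x)$ of the cliques containing a vertex $x$ is a diagram. The size of a clique is its number of vertices. For $C\neq D$, we let $\lambda(C,D)$ be half the length of a polygon containing an edge of $C$ and an edge of $D$ at $x$, or $\infty$ if there is no such polygon. We write $\st_x(D)$ for the star of $D$ in $\lk(x)$. An edge $[x,y]$ of a clique $D$ defines a \emph{transport}
$$\tau_{xy}:\st_x(D)\to\st_y(D).$$
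It fixes $D$, and it sends the clique of $[x,x']$ to the clique of $[y,y']$ whenever $x',x,y,y'$ are consecutive on a polygon. Lemma~\ref{lem:Transport} shows that all this is well defined. A clique \emph{can be transported} along a path if the successive transports are defined on it. The two conditions of Theorem~\ref{thm:Gated} are the following.
\begin{description}
\item[(Angle Condition)] Every transport $\tau_{xy}$ preserves $\lambda$.
\item[(Holonomy Condition)] A clique that can be transported once around a polygon comes back to itself.
\end{description}

\begin{definition}
Let $X$ be a mediangle graph. A \emph{colouring} of a subgraph $Z\subset X$ by a diagram $\Gamma$ is a family of embeddings $\kappa_x:\lk(x)\to\Gamma$, $x\in Z$, which are \emph{compatible} along each edge $[x,y]$ of $Z$, in the sense that $\kappa_y\circ\tau_{xy}=\kappa_x$ on the domain of $\tau_{xy}$. Links are always taken in $X$. The colouring is \emph{full} if every $\kappa_x$ is bijective.

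A \emph{Coxeter cell} is a convex subgraph isomorphic to a finite Coxeter graph. We say that $X$ is \emph{untwisted} if each Coxeter cell, taken separately, admits a full colouring.
\end{definition}

\paragraph{Discussion about Theorems~\ref{thm:Main} and~\ref{thm:Gated}.} A rotation system is a weak rotation system, and it acts freely on vertices by an elementary argument \cite[Proposition~4.2]{Gen}. So Theorem~\ref{thm:Main} recovers the first half of Theorem~\ref{thm:Gen}. The second half of Theorem~\ref{thm:Gen} is used in our proofs. The new implications are (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(ii).

In \cite{Gen}, the periagroup is the acting group. In our setting it may not even be found among its subgroups acting freely and transitively: think of a transitive permutation group without regular subgroup, acting on a complete graph. We construct a well-behaved \emph{subset} of $G$ instead, by means of lexicographically least words. The mechanism is borrowed from the insertion property of normal forms in Coxeter groups, due to du Cloux \cite{duCloux} (see also \cite[Section~3.4]{BB}). The implication (iii)$\Rightarrow$(ii) rests on an extension lemma modelled on Bj\"orner's shelling of Coxeter complexes \cite{Bjorner}.

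Theorem~\ref{thm:Gated} answers the first part of \cite[Question~7.3]{Gen}. Such embeddings were known for median graphs \cite{HW} and for quasi-median graphs \cite{GenSpecial}. General mediangle graphs carry a contractible cell structure, by a theorem of Chepoi, Genevois and Knauer \cite{CGK}, but its cells need not come from Coxeter groups. It is also asked in \cite[Section~7]{Gen} whether a bipartite mediangle graph that is \emph{locally Coxeter} must be a Coxeter graph, or at least a convex subgraph of one. Proposition~\ref{prop:Twisted} answers both questions negatively, and condition (iii) is a corrected version of this local property.

Holonomy is a familiar obstruction for polygonal complexes; see Ballmann and Brin \cite{BaBr} and Haglund's systems of local reflections \cite{Haglund}. For cube complexes, Lazarovich \cite{Lazarovich} determined when the link alone characterises the complex.

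\paragraph{Applications.} For graphs without $3$-cycles, Theorem~\ref{thm:Main} gives a description of Coxeter graphs in which no group is specified.

\begin{cor}\label{cor:Mirror}
A connected graph is a Coxeter graph if and only if, for every edge $[x,y]$, there is an automorphism $r$ such that every path from $x$ to $y$ contains an edge whose endpoints are swapped by $r$.
\end{cor}

In particular, every \emph{mirror graph} is a Coxeter graph. Marc \cite{Marc} proved this for finite graphs. His proof uses finiteness to show that $r$ is unique and has order two, and both properties already fail in the $3$-regular tree.

Our second application concerns the notion of \emph{local-to-global rigidity} introduced by Benjamini and Georgakopoulos.

\begin{thm}\label{thm:LG}
Let $Y$ be the Cayley graph of a periagroup over a finite diagram. There exists $R$ such that $Y$ covers every connected graph whose balls of radius $R$ are isomorphic, as rooted graphs, to those of $Y$.
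\end{thm}

The proof gives an explicit $R$. De la Salle and Tessera \cite{ST} established this property for Cayley graphs of finitely presented groups that are quasi-trees or have a discrete automorphism group, and they showed that it fails for some other Cayley graphs of finitely presented groups. Coxeter graphs often have non-discrete automorphism groups \cite{HP}, so Theorem~\ref{thm:LG} does not follow from their results even for Coxeter groups.

\paragraph{Organisation of the article.} Section~\ref{sec:Basic} lists the facts that we import from \cite{Gen}. Colourings are studied in Section~\ref{sec:Med}, which contains the proof of Theorem~\ref{thm:Gated} and two examples. Sections~\ref{sec:Rot} and~\ref{sec:Untwisted} treat the dynamical and geometric parts of Theorem~\ref{thm:Main}. The applications are derived in Section~\ref{sec:App}, and Section~\ref{sec:Conclusion} gathers a few questions.

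\section{Basic definitions and known facts}\label{sec:Basic}

Graphs are simplicial and have at least one edge. We use the axiom of choice; in particular, every non-empty set carries a group structure. A subgraph $Z$ is \emph{convex} if it contains all the geodesics between its vertices. It is \emph{gated} if every vertex $x$ has a \emph{gate} in $Z$, i.e.\ a vertex of $Z$ lying in $I(x,z)$ for all $z\in Z$. Gated subgraphs are convex, and convex subgraphs of mediangle graphs are mediangle. A clique is \emph{thick} if it has at least three vertices.

An \emph{elementary move} on a path either deletes a backtrack, or replaces two sides of a $3$-cycle with the third, or replaces one half of a polygon with the other half. The last move is called a \emph{flip}. \emph{Hyperplanes} are the classes of the equivalence relation on edges generated by lying in a common clique and by being opposite in a polygon. The components left by deleting the edges of a hyperplane are its \emph{sectors}.

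The following facts hold in every mediangle graph. The numbers refer to \cite{Gen}.
\begin{itemize}
\item[(F1)] Elementary moves transform any path into any geodesic with the same endpoints (Lemmas~3.3 and~3.4).
\item[(F2)] Induced $4$-cycles are polygons. A polygon with an edge in a thick clique $C$ is a $4$-cycle, and $C$ together with the clique of the opposite edge spans the product of $C$ with an edge (Lemmas~3.6 and~3.11, Proposition~3.7).
\item[(F3)] A clique of a hyperplane has exactly one vertex in each sector (Theorem~3.9).
\item[(F4)] A connected subgraph $Z$ is gated if and only if it contains every $3$-cycle with an edge in $Z$ and every polygon with two consecutive edges in $Z$ (Proposition~6.5).
\end{itemize}
We also use the description of the Cayley graph of a periagroup.
\begin{itemize}
\item[(F5)] The graph $Y(\Gamma)$ is mediangle and its cliques are the cosets $gG_u$. For non-trivial $a\in G_u$ and $b\in G_v$ with $u\neq v$, the edges $[g,ga]$ and $[g,gb]$ lie in a polygon if and only if $\lambda(u,v)<\infty$. The two halves of this polygon starting at $g$ then read $\langle a,b\rangle^{\lambda(u,v)}$ and $\langle b,a\rangle^{\lambda(u,v)}$ (Theorem~1.1, Claim~4.13, Proposition~5.1, Lemma~5.7).
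\end{itemize}

\section{Mediangle graphs}\label{sec:Med}

\subsection{Links and colourings}

The goal of this subsection is the following criterion, on which both main theorems rely.

\begin{prop}\label{prop:Colour}
If a mediangle graph $X$ has a colouring $\kappa$ by $\Gamma$, then it is isomorphic to a gated subgraph of $Y(\Gamma)$, and to $Y(\Gamma)$ itself if $\kappa$ is full. Given a vertex $o$ and, for each $C\in\lk(o)$, a bijection $C\to G_{\kappa_o(C)}$ sending $o$ to $1$, the embedding can be chosen to extend these bijections.

Conversely, $Y(\Gamma)$ has a full colouring, and each of its gated subgraphs, viewed as a mediangle graph, has a colouring.
\end{prop}

We first check that links and transports make sense.

\begin{lemma}\label{lem:Transport}
In a mediangle graph, $\lk(x)$ is a well-defined diagram, and $\tau_{xy}$ is a well-defined size-preserving bijection with inverse $\tau_{yx}$. If $x,y,z$ span a $3$-cycle, then $\tau_{yz}\circ\tau_{xy}=\tau_{xz}$.
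\end{lemma}

\begin{proof}
Let $x',x,y,y'$ be consecutive on a polygon. This polygon is determined by $x',x,y$. Let $C,D,C'$ be the cliques of $[x',x]$, $[x,y]$, $[y,y']$. If $C$ or $C'$ is thick, then by (F2) the polygon is a $4$-cycle and $C\cup C'$ spans the product of $C$ with an edge. Hence $|C|=|C'|$, and any other choice of $x'$ in $C\setminus\{x\}$ gives a polygon of length $4$ with an edge in $C'$. Thus neither $C'$ nor the length of the polygon depends on $x'$. By symmetry, the length does not depend on $y\in D\setminus\{x\}$ either. Together with (F2), this proves the first assertion.

If $z$ is a third vertex of $D$, then $D$ and the clique of $[x',y']$ span a product, in which $z$ has a neighbour $z'\notin D$. Both $\tau_{yz}\tau_{xy}(C)$ and $\tau_{xz}(C)$ are the clique of $[z,z']$.
\end{proof}

Since $\tau_{xy}$ fixes the clique of $[x,y]$, a colouring of the whole graph gives each clique a single \emph{colour}. Compatibility then says that two colours alternate along each polygon.

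\begin{proof}[Proof of Proposition~\ref{prop:Colour}]
We label each oriented edge of colour $u$ by an element of $G_u\setminus\{1\}$. If $|u|=2$, there is only one choice. Let $J$ be a hyperplane containing a thick clique. By (F2), all the cliques of $J$ are thick and all the polygons meeting $J$ are $4$-cycles, so all these cliques have the same colour $u$. Using (F3), fix a bijection $\beta_J$ from the set of sectors of $J$ to $G_u$, and regard it as a function on vertices. Label an oriented edge $(x,y)$ of $J$ by $\beta_J(x)^{-1}\beta_J(y)$. Distinct thick cliques at $o$ have distinct colours, hence distinct hyperplanes, so we can take the $\beta_J$ to extend the prescribed bijections.

Reversing an edge inverts its label, and the labels around a $3$-cycle multiply to $1$. Two opposite edges of a $4$-cycle polygon, oriented in the same direction, have the same label. Indeed, the other two edges have a different colour, so if the first two lie in a hyperplane $J$ as above, then the other two lie in sectors of $J$. Consequently, the two halves of any polygon read the two sides of a defining relation of the periagroup. By (F1), the product of the labels along a path from $o$ to $x$ depends only on $x$. Call it $f(x)$.

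The map $f:X\to Y(\Gamma)$ sends each clique bijectively onto a clique, and it is injective on the neighbours of each vertex. The maps $\kappa_x$ preserve $\lambda$, so (F5) gives the following property. If the images of two edges at $x$ lie in a $3$-cycle or in a polygon, then the two edges lie in a $3$-cycle or a polygon that $f$ maps isomorphically onto it. Therefore every elementary move on the image of a path lifts to the same kind of move on the path. By (F1) applied in $Y(\Gamma)$, the image of a geodesic is a geodesic. So $f$ is an isometric embedding, and its image is gated by (F4). If $\kappa$ is full, the image contains all the neighbours of each of its vertices, so $f$ is onto.

For the converse, give $gG_u$ the colour $u$. This is a full colouring of $Y(\Gamma)$ by (F5). By (F4), it restricts to a colouring of any gated subgraph.
\end{proof}

\subsection{Gated embeddings}

\begin{proof}[Proof of Theorem~\ref{thm:Gated}]
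The maps of a colouring are injective and preserve $\lambda$. So a colouring of an edge yields the Angle Condition for that edge, and a colouring of a polygon yields the Holonomy Condition for that polygon. With Proposition~\ref{prop:Colour}, this proves that the conditions are necessary. Now let $X$ be a mediangle graph satisfying both of them.

\begin{claim}\label{claim:Geod}
If $C\in\lk(x)$ can be transported to $C'\in\lk(y)$ along some path, then it can be transported along every geodesic from $x$ to $y$, and the result is $C'$.
\end{claim}

By (F1), it is enough to show that an elementary move preserves both the possibility of transporting $C$ and the result. For backtracks and $3$-cycles, this is Lemma~\ref{lem:Transport}.

For a flip, let $z_0,\ldots,z_{2m}=z_0$ be a polygon, and let $E_i$ be the clique of $[z_i,z_{i+1}]$. Suppose that $C_0,\ldots,C_m$ are the successive transports of a clique along $z_0,\ldots,z_m$. Consider the property
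$$(*_i)\qquad C_i\in\st_{z_i}(E_{i-1})\cap\st_{z_i}(E_i).$$
It holds for $i=1$ because $m\geq2$. If $(*_i)$ holds, then $C_{i+1}:=\tau_{z_iz_{i+1}}(C_i)$ is defined. Since $\tau_{z_iz_{i+1}}$ fixes $E_i$ and sends $E_{i-1}$ to $E_{i+1}$, the Angle Condition gives $(*_{i+1})$. So $C_0$ can be transported around the whole polygon, and $C_{2m}=C_0$ by the Holonomy Condition. Reading the second half backwards, we see that $C_0$ is transported to $C_m$ along $z_{2m},z_{2m-1},\ldots,z_m$. This proves the claim.

Let $\Gamma$ be the set of pairs $(x,C)$ with $C\in\lk(x)$, modulo transport along paths, and let $\kappa_x:\lk(x)\to\Gamma$ be the natural maps. They are injective by Claim~\ref{claim:Geod} with $x=y$. All the cliques in a class have the same size. If two classes both occur at $x$ and at $y$, then by the claim both can be transported along one and the same geodesic from $x$ to $y$. By the Angle Condition, their value of $\lambda$ is then the same in $\lk(x)$ and in $\lk(y)$. We give the pair this value, and we give the value $\infty$ to pairs that occur at no common vertex. Now $\Gamma$ is a diagram and $\kappa$ is a colouring of $X$, so Proposition~\ref{prop:Colour} applies.
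\end{proof}

\subsection{Examples}

Neither condition can be dropped from Theorem~\ref{thm:Gated}. The union of the three hexagons around a vertex of the hexagonal tiling is convex, hence mediangle. It satisfies the Holonomy Condition, since only the edges of a hexagon can be transported around it. The Angle Condition fails along its three inner edges.

The next example satisfies the Angle Condition only. It belongs to the family of hexagonal complexes with complete links considered in \cite{BaBr}. Recall from \cite[Section~7]{Gen} that a graph is \emph{locally Coxeter} if, for each edge $[x,y]$, some bijection from the neighbours of $x$ to those of $y$ sends $y$ to $x$ and preserves the property of spanning a convex cycle of any given length.

\begin{prop}\label{prop:Twisted}
The Cayley graph $X$ of $\langle a,b\mid a^2ba^{-1}b^2\rangle$ with respect to $\{a,b\}$ is bipartite, mediangle and locally Coxeter. It fails the Holonomy Condition, and it is not isomorphic to a convex subgraph of a Coxeter graph.
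\end{prop}

\begin{proof}
The relator has even length, so $X$ is bipartite. Its six corners give the six pairs of distinct elements of $\{a^{\pm1},b^{\pm1}\}$, so the vertex-links of the Cayley complex are copies of $K_4$. Made of regular Euclidean hexagons, this complex is therefore CAT(0) \cite[Chapter~II.5]{BH}. The segments joining midpoints of opposite edges assemble into \emph{walls}. Each wall is locally convex, hence an embedded convex tree. It has a neighbourhood isometric to its product with an interval, and so it separates the complex into two components. A CAT(0) geodesic ending at a vertex meets a wall in at most one point, and it does so transversally.

The CAT(0) geodesic from a vertex $z$ to another vertex $v$ must cross the wall of some edge at $z$, so this wall separates $z$ from $v$. By induction, the distance in $X$ counts separating walls. Next, let $H$ be a hexagon. The CAT(0) geodesic from the centre of $H$ to a vertex $v$ meets the three walls through $H$ only at its origin. Hence $v$ lies on the same side of these walls as some vertex of $H$, which is then a gate for $v$. So hexagons are gated.

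Two edges at a vertex $z$ always span a hexagon. If both lead closer to $o$, the gate of $o$ in this hexagon is opposite to $z$. This proves the cycle condition, and it shows that every polygon is one of the hexagons. Two hexagons sharing two edges share two consecutive edges by convexity, so they coincide. Thus $X$ is mediangle. As $\lambda$ equals $3$ on all pairs of distinct edges at a vertex, $X$ is locally Coxeter and satisfies the Angle Condition.

Name the edges leaving a vertex by their labels. The subwords of length three of the cyclic relator give the transports along edges labelled $a$ and $b$:
$$\tau_a:\ a^{-1}\mapsto b,\quad b\mapsto b^{-1},\quad b^{-1}\mapsto a;\qquad \tau_b:\ a^{-1}\mapsto a^{-1},\quad a\mapsto b,\quad b^{-1}\mapsto a.$$
Around the hexagon $aaba^{-1}bb$, we find
$$a^{-1}\mapsto b\mapsto b^{-1}\mapsto a\mapsto b^{-1}\mapsto a\mapsto b,$$
so the Holonomy Condition fails. Finally, any two consecutive edges of $X$ already span a polygon of $X$. A convex copy of $X$ in a Coxeter graph would thus be gated by (F4), contrary to Theorem~\ref{thm:Gated}.
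\end{proof}

\section{Weak rotation systems}\label{sec:Rot}

Throughout this section, $G\curvearrowright X$ is a weak rotation system. For each clique $C$, we fix a set $\B_C$ as in Definition~\ref{def:Weak}, and we let $R_C$ be the subgroup of $G$ stabilising every clique in $\B_C$. For $c\in C$, we denote by $D_C(c)$ the component of $c$ once the edges of these cliques are deleted, and we call it a \emph{domain} of $C$.

\subsection{Barriers}

We begin by showing that the sets $\B_C$, although chosen independently, are dictated by the metric.

\begin{prop}\label{prop:Barrier}
Let $C$ be a clique. Every vertex $v$ has a unique closest vertex $p_C(v)$ in $C$, and the domains of $C$ are the fibres of $p_C$. Every $Q\in\B_C$ has exactly one vertex in each domain of $C$, it has the same domains as $C$, and $\B_Q=\B_C$.
\end{prop}

\begin{lemma}\label{lem:Edge}
The only clique of $\B_C$ that meets $C$ is $C$ itself. Each edge of $X$ lies in a single clique.
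\end{lemma}

\begin{proof}
A clique of $\B_C$ containing a vertex of $C$ contains its $R_C$-orbit, which is $C$. This proves the first assertion. Suppose that a clique $Q\neq C$ contains two vertices $c,c'$ of $C$, and pick $v\in Q\setminus C$. By the first assertion, neither $[c,v]$ nor $[v,c']$ lies in a clique of $\B_C$. So $D_C(c)=D_C(c')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Barrier}]
We prove the following statement by induction on $n$, for all cliques simultaneously: if $c\in C$ and $d(v,c)=d(v,C)=n$, then $v\in D_C(c)$. The case $n=0$ is trivial.

For $n\geq1$, let $b$ be a neighbour of $v$ with $d(b,c)=n-1$, so that $b\in D_C(c)$. Let $Q$ be the clique of $[b,v]$. It suffices to show that $Q\notin\B_C$, so assume the contrary. Note that $d(Q,C)=n-1$. Take $r\in R_C$ with $rc\neq c$. Then $rb\in Q\cap D_C(rc)$, so $rb\neq b$. The induction hypothesis applied to $Q$ gives $c\in D_Q(b)$ and $rc\in D_Q(rb)$. The edge $[c,rc]$ thus joins two distinct domains of $Q$, whence $C\in\B_Q$. Now take $r'\in R_Q$ with $r'b=v$. Then $r'c$ is a vertex of $C$ at distance $n-1$ from $v$, a contradiction. The first assertion of the proposition follows.

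Let $Q\in\B_C$, and choose $b\in Q$ and $c\in C$ with $d(b,c)=d(Q,C)$. For $r\in R_C$ with $rc\neq c$, we have $p_C(rb)=rc$, so $rb\neq b$. Also $p_Q(c)=b$ and $p_Q(rc)=rb$, so $C\in\B_Q$ as before. Hence $R_C$ and $R_Q$ both stabilise $C$ and $Q$. Translating the pair $(b,c)$ by these groups, we see that every vertex of either clique is at distance $d(Q,C)$ from the other clique. Therefore $p_C$ and $p_Q$ restrict to inverse bijections between $Q$ and $C$. In particular, $Q$ has one vertex in each domain of $C$. Since $p_C$ is $R_C$-equivariant, $R_C$ is transitive on $Q$.

Let $v$ be any vertex. A geodesic from $v$ to $p_Q(v)$ has no edge $[a,a']$ in a clique of $\B_C$. Otherwise, we could translate its part after $a'$ by an element of $R_C$ sending $a'$ to $a$, and obtain a shorter path from $v$ to $Q$. So each domain of $Q$ lies in a domain of $C$. As $Q$ has exactly one vertex in each domain of $C$, the two partitions coincide. Finally, $\B_C$ is exactly the set of cliques not contained in a domain of $C$, so $\B_Q=\B_C$.
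\end{proof}

We call the sets $\B_C$ \emph{barriers}. They partition the cliques, hence also the edges. They are determined by the metric, so $G$ permutes them. We write $R_\B$ for the subgroup stabilising every clique of a barrier $\B$. It is transitive on each of these cliques, and $gR_\B g^{-1}=R_{g\B}$ for all $g\in G$. Proposition~\ref{prop:Barrier} also gives the following rule.
\begin{itemize}
\item[(R)] If $r\in R_\B$ sends a domain $D$ of $\B$ to a domain $D'\neq D$, and if $v\in D$ is adjacent to $v'\in D'$, then $rv=v'$.
\end{itemize}

\begin{lemma}\label{lem:Geod}
A path is a geodesic if and only if it crosses each barrier at most once. Intervals are convex, and every edge between two vertices of $I(x,y)$ lies on a geodesic from $x$ to $y$.
\end{lemma}

\begin{proof}
The first assertion is proved as in \cite[Lemma~4.8]{Gen}. Suppose that a path crosses $\B$ along $[a,a']$ and later along $[q,q']$. Take $r\in R_\B$ with $ra'=a$. Then $rq$ is equal or adjacent to $q'$, so applying $r$ to the subpath from $a'$ to $q$ shortens the path. Conversely, a barrier crossed exactly once separates the endpoints, and so it is crossed by every path between them.

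Thus the distance counts separating barriers. It follows that $v\in I(x,y)$ if and only if, for each barrier, $v$ lies in the domain of $x$ or in that of $y$. The remaining assertions follow from this description.
\end{proof}

\subsection{Mediangle geometry}

\begin{prop}\label{prop:WeakMed}
The graph $X$ is mediangle. If $[z,x]$ is an edge of a barrier $\A$ and if $a\in R_\A$ sends $z$ to $x$, then $aC=\tau_{zx}(C)$ for every clique $C$ in the domain of $\tau_{zx}$.
\end{prop}

The key point is the next lemma. The cycle is produced by folding geodesics, as in \cite[Lemma~4.11]{Gen}. Its convexity and uniqueness need a different argument, because the rotations $a$ and $b$ are no longer determined by the edges.

\begin{lemma}\label{lem:Cycle}
Let $x,y$ be distinct neighbours of $z$ such that $U:=\{o\mid x,y\in I(z,o)\}$ is non-empty. Let $\A,\B$ be the barriers of $[z,x],[z,y]$, and let $a\in R_\A$ and $b\in R_\B$ be any elements with $az=x$ and $bz=y$. There exists $w\in U$ that lies in $I(z,o)$ for every $o\in U$. The interval $I(z,w)$ is a polygon, whose two halves are $(\langle a,b\rangle^iz)_{0\leq i\leq k}$ and $(\langle b,a\rangle^iz)_{0\leq i\leq k}$, where $k=d(z,w)$.
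\end{lemma}

\begin{proof}
The set $U$ is the intersection of the $\A$-domain of $x$ with the $\B$-domain of $y$. Put $x_i:=\langle a,b\rangle^iz$ and $y_i:=\langle b,a\rangle^iz$. Say that $w\in U$ is \emph{minimal} if $I(z,w)\cap U=\{w\}$. For each $o\in U$, the interval $I(z,o)$ contains a minimal vertex. Fix a minimal $w$ and set $k:=d(z,w)$. Let $\Omega$ be the set of geodesics from $z$ to $w$, and let $\Omega_x,\Omega_y\subset\Omega$ be the non-empty sets of those passing through $x$, respectively $y$.

A geodesic $\gamma=(v_0,\ldots,v_k)\in\Omega$ crosses $\A$ exactly once, say along $[v_i,v_{i+1}]$, and $av_i=v_{i+1}$ by (R). So
$$A\gamma:=(z,av_0,\ldots,av_i,v_{i+2},\ldots,v_k)$$
belongs to $\Omega_x$. Define $B\gamma\in\Omega_y$ in the same way. If $\gamma\in\Omega_x$, then the vertex that $\gamma$ reaches on crossing $\B$ lies in $U$, so it is $w$. In this case,
$$B\gamma=(z,bv_0,\ldots,bv_{k-1}).$$
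Hence $B:\Omega_x\to\Omega_y$ is injective. A similar formula holds for $A:\Omega_y\to\Omega_x$, which is thus injective too. But these formulas show that $(AB)^k\gamma=(x_0,\ldots,x_k)$ for every $\gamma\in\Omega_x$. An injective constant map has a one-point domain, so $\Omega_x=\{(x_0,\ldots,x_k)\}$. Similarly, $\Omega_y=\{(y_0,\ldots,y_k)\}$.

Now let $\gamma\in\Omega$ be arbitrary, with $i$ as above. If $i=0$, then $v_1=az=x$. If $i\geq1$, then $av_1$ is the third vertex of $A\gamma\in\Omega_x$, so $av_1=x_2=ay$ and $v_1=y$. Thus $\Omega$ consists of exactly two geodesics. By minimality of $w$, they meet only at their ends. By Lemma~\ref{lem:Geod}, their union $I(z,w)$ is a polygon.

Finally, $k$ is the least positive integer such that $x_k=y_k$, and $w=x_k$. So there is only one minimal vertex, and it lies in $I(z,o)$ for every $o\in U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:WeakMed}]
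If two vertices of a clique $C$ are equidistant from $o$, then $p_C(o)$ is a common neighbour closer to $o$. This is the triangle condition. The second axiom is Lemma~\ref{lem:Edge}, and the cycle condition follows from Lemma~\ref{lem:Cycle}.

Let $x,z,y$ be consecutive on a polygon, and let $w'$ be the vertex opposite to $z$. By convexity, the polygon is $I(z,w')$ and $w'$ is a minimal vertex of $U$. So this polygon is the one given by Lemma~\ref{lem:Cycle}. Two polygons with two common edges have a convex intersection, so they share two consecutive edges and are equal. Thus $X$ is mediangle.

In the notation of Lemma~\ref{lem:Cycle}, the vertices $y,z,x,ay$ are consecutive on the polygon. So $\tau_{zx}$ sends the clique of $[z,y]$ to the clique of $[az,ay]$. Both $a$ and $\tau_{zx}$ fix the clique of $[z,x]$, and the second assertion follows.
\end{proof}

\subsection{Choosing rotations coherently}

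The following statement is our substitute for a subgroup acting freely and transitively.

\begin{prop}\label{prop:Section}
Fix a vertex $o$. There exist elements $\rho_v\in G$, $v\in X$, such that $\rho_vo=v$, and such that $\rho_{v'}\rho_v^{-1}\in R_\B$ for every barrier $\B$ and every edge $[v,v']$ of $\B$.
\end{prop}

\begin{proof}
Well-order the set $S$ of the neighbours of $o$. For each $s\in S$, choose $r_s\in R_{\B(s)}$ with $r_so=s$, where $\B(s)$ is the barrier of $[o,s]$. For a word $\alpha=s_1\cdots s_n$ over $S$, put $r_\alpha:=r_{s_1}\cdots r_{s_n}$, and say that $\alpha$ \emph{represents} the vertex $r_\alpha o$. The vertices represented by the prefixes of $\alpha$ form a path, and this gives a bijection between words and paths starting at $o$. Let $\nu(v)$ be the lexicographically least word of length $d(o,v)$ representing $v$, and set $\rho_v:=r_{\nu(v)}$.

Let $Q$ be a clique of a barrier $\B$. Since $R_\B$ is a group, it suffices to treat the case where $v=p_Q(o)$ and $v'\in Q\setminus\{v\}$. Then $d(o,v')=d(o,v)+1$, and the geodesic given by $\nu(v')$ crosses $\B$ exactly once. Write $\nu(v')=\alpha t\beta$, where the letter $t$ corresponds to this crossing. Since $r_\alpha\B(t)=\B$, the element $r:=r_\alpha r_tr_\alpha^{-1}$ lies in $R_\B$. It sends $r_\alpha o$ to $r_{\alpha t}o$, hence the domain of $v$ to that of $v'$. So $rv=v'$ by (R). For every word $\beta'$ we have $r_{\alpha t\beta'}=r\,r_{\alpha\beta'}$, and therefore
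\begin{equation}\label{eq:Insert}
\alpha\beta'\text{ represents }v\iff\alpha t\beta'\text{ represents }v'.
\end{equation}

In particular, $\alpha\beta$ represents $v$, so $\nu(v)\leq\alpha\beta$. On the other hand, $\nu(v)t'$ represents $v'$ for some letter $t'$, so $\alpha t\beta\leq\nu(v)t'$. Comparing prefixes of length $|\alpha|$ in these two inequalities, we find that $\nu(v)=\alpha\beta'$ for some $\beta'\leq\beta$. By \eqref{eq:Insert}, $\alpha t\beta'$ represents $v'$, so $\beta\leq\beta'$. Hence $\nu(v)=\alpha\beta$ and $\rho_{v'}=r\rho_v$.
\end{proof}

\begin{cor}\label{cor:Dyn}
The graph $X$ is isomorphic to the Cayley graph of a periagroup over $\lk(o)$, and $G$ is vertex-transitive. If $G$ acts freely on the vertices, then $G$ is the periagroup over $\lk(o)$ with vertex-groups $\mathrm{stab}(C)$, and $X$ is its Cayley graph.
\end{cor}

\begin{proof}
Transitivity is part of Proposition~\ref{prop:Section}. Define isomorphisms $\kappa_v:\lk(v)\to\lk(o)$ by $\kappa_v(C):=\rho_v^{-1}C$. For an edge $[v,v']$, Propositions~\ref{prop:WeakMed} and~\ref{prop:Section} give $\tau_{vv'}(C)=\rho_{v'}\rho_v^{-1}C$, so $\kappa_{v'}\circ\tau_{vv'}=\kappa_v$. Thus $\kappa$ is a full colouring of $X$, and Proposition~\ref{prop:Colour} applies.

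Suppose that the action is free. Then $\mathrm{stab}(C)=R_C$ acts freely and transitively on $C$, so $g\mapsto go$ identifies $X$ with the Cayley graph of $G$ with respect to the union of the $\mathrm{stab}(C)$, $C\in\lk(o)$. By (F1), the relations read along backtracks, $3$-cycles and polygons give a presentation of $G$. Those of the first two kinds are the multiplication tables of the groups $\mathrm{stab}(C)$. By Lemma~\ref{lem:Cycle}, those of the third kind are the defining relations of the periagroup.
\end{proof}

\begin{remark}
In Definition~\ref{def:Weak}, a single set $\B_C$ must serve for all the pairs of vertices of $C$. To see this, let $\{x,y,z\}$ be a clique of the octahedron, and let $r$ be the automorphism that swaps $x$ and $y$ and fixes $z$. The edges of the four $r$-invariant cliques separate $x,y,z$ pairwise. Yet the octahedron is not mediangle.
\end{remark}

\section{Untwisted mediangle graphs}\label{sec:Untwisted}

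This section completes the proof of Theorem~\ref{thm:Main} by establishing the following statement.

\begin{prop}\label{prop:Untwisted}
An untwisted mediangle graph admits a full colouring.
\end{prop}

We will colour the graph sphere by sphere. The first lemma shows that the constraints on a new vertex all come from a single Coxeter cell. The second shows that they can always be met, whatever the earlier choices were.

\begin{lemma}\label{lem:Cell}
Let $o\neq z$ be two vertices of $Y(\Gamma)$. Let $T\subset\Gamma$ be the set of colours of the edges that join $z$ to vertices closer to $o$. There is a Coxeter cell $P\subset I(z,o)$ containing all these edges. As an edge-coloured graph, $P$ is the Cayley graph of the Coxeter group with generating set $T$ and Coxeter matrix $\lambda|_{T\times T}$.
\end{lemma}

\begin{proof}
We may assume that $z=1$. By the cycle condition, $\lambda$ is finite on $T\times T$. So $Y(T)$ is the (restricted) product of the complete graphs $G_u$, for $u\in T$ with $|u|>2$, and of the Cayley graph of the Coxeter group $W$ generated by the rest of $T$. By Proposition~\ref{prop:Colour}, we can view $Y(T)$ as a gated subgraph of $Y(\Gamma)$ containing the cliques $G_u$, $u\in T$, with the same colours.

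Let $g$ be the gate of $o$ in $Y(T)$. The edges in the statement all lead closer to $g$. So $g$ has a non-trivial coordinate in each complete factor, and there are only finitely many such factors. Moreover, every generator of $W$ is a left descent of the $W$-coordinate of $g$. This forces $W$ to be finite and that coordinate to be its longest element \cite[Proposition~2.3.1]{BB}. Hence $P:=I(1,g)$ is the product of the Cayley graph of $W$ with one edge from each complete factor. It is convex, and it has the required properties.
\end{proof}

\begin{lemma}\label{lem:Extension}
Let $(W,T)$ be a finite Coxeter system with longest element $w_0$. Let $K$ be a group and let $K_t$, $t\in T$, be normal subgroups. Call a map $k$ from a subset of $W$ to $K$ \emph{admissible} if $k(w)^{-1}k(wt)\in K_t$ whenever $t\in T$ and both values are defined. Then every admissible map on $W\setminus\{w_0\}$ extends to an admissible map on $W$.
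\end{lemma}

\begin{proof}
Since the $K_t$ are normal, the admissible maps on a given subset form a group under pointwise multiplication. List the elements $w_1,\ldots,w_n$ of $W\setminus\{w_0\}$ by non-decreasing length. Starting from the constant map $h_0=1$, we construct admissible maps $h_i:W\to K$ that agree with $k$ on $w_1,\ldots,w_i$.

Put $w:=w_i$, $c:=h_{i-1}(w)^{-1}k(w)$ and $D:=\{t\in T\mid \ell(wt)<\ell(w)\}$. For $t\in D$, the admissible map $h_{i-1}^{-1}k$ is trivial at $wt$, so $c\in K_t$. Let $e:W\to K$ be equal to $c$ on the coset $w\langle T\setminus D\rangle$ and to $1$ elsewhere. The edges leaving this coset have their labels in $D$, so $e$ is admissible. As $w$ is the unique shortest element of the coset \cite[Section~2.4]{BB}, $e$ is trivial on $w_1,\ldots,w_{i-1}$. We can therefore take $h_i:=h_{i-1}e$. The map $h_n$ is the desired extension.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Untwisted}]
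Let $X$ be untwisted. Edges and polygons are Coxeter cells, so $X$ satisfies the Angle and Holonomy Conditions. By Theorem~\ref{thm:Gated}, it is a convex subgraph of the Cayley graph of some periagroup. Hence the cells given by Lemma~\ref{lem:Cell} for $o,z\in X$ are Coxeter cells of $X$.

Fix $o\in X$, set $\Gamma:=\lk(o)$, and let $\kappa_o$ be the identity. Suppose that $\kappa$ is a full colouring of the ball $B(o,n-1)$ by $\Gamma$, and let $z$ be a vertex at distance $n$ from $o$. Let $P$ be the cell given by Lemma~\ref{lem:Cell}. Identify it with the Cayley graph of a finite Coxeter system $(W,T)$ in such a way that $z=w_0$. Then $\kappa$ is already defined on $W\setminus\{w_0\}$.

By assumption, $P$ has a full colouring $\kappa^0$. After composing it with an isomorphism of diagrams, we may assume that it takes its values in $\Gamma$ and that $\kappa^0_1=\kappa_1$. Any two generators span a polygon at each vertex of $P$. So all the $t$-edges of $P$ have the same $\kappa^0$-colour $u_t$, and $u_s\in\st(u_t)$ for all $s,t\in T$. Let $K$ be the group of the automorphisms of $\Gamma$ that fix every $u_t$. Let $K_t\leq K$ be the group of the automorphisms that fix $\st(u_t)$ pointwise. It is normal in $K$, because $K$ preserves $\st(u_t)$.

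For automorphisms $k,k'$ of $\Gamma$, the maps $k\kappa^0_w$ and $k'\kappa^0_{wt}$ are compatible if and only if $k$ and $k'$ agree on $\st(u_t)$, that is, $k^{-1}k'\in K_t$. Since $k(w):=\kappa_w(\kappa^0_w)^{-1}$ is trivial at $w=1$, an induction on length shows that $k$ is an admissible map from $W\setminus\{w_0\}$ to $K$. Extend it by Lemma~\ref{lem:Extension}, and set $\kappa_z:=k(w_0)\kappa^0_{w_0}$. This map is compatible with $\kappa$ along all the edges from $z$ to $B(o,n-1)$.

Do this for every vertex at distance $n$ from $o$. If two such vertices $z,z'$ are adjacent, they have a common neighbour $c\in B(o,n-1)$, and $\tau_{zz'}=\tau_{cz'}\circ\tau_{zc}$ by Lemma~\ref{lem:Transport}. So $\kappa_z$ and $\kappa_{z'}$ are compatible. We have thus extended $\kappa$ to $B(o,n)$, and the proposition follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Corollary~\ref{cor:Dyn} gives (i)$\Rightarrow$(ii) and the assertions about $G$. Theorem~\ref{thm:Gen} gives (ii)$\Rightarrow$(i). For (ii)$\Rightarrow$(iii), restrict the full colouring of $Y(\Gamma)$ to each Coxeter cell. Finally, (iii)$\Rightarrow$(ii) follows from Propositions~\ref{prop:Untwisted} and~\ref{prop:Colour}.
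\end{proof}

\section{Applications}\label{sec:App}

\subsection{Mirror graphs}

\begin{proof}[Proof of Corollary~\ref{cor:Mirror}]
In a Coxeter graph, the reflections have the required property. Conversely, let $r$ be an automorphism attached to an edge $[x,y]$ as in the statement. Applying the hypothesis to the path $(x,y)$ shows that $r$ swaps $x$ and $y$. If $z$ were a common neighbour of $x$ and $y$, then $r$ would flip neither edge of the path $(x,z,y)$. So there is no $3$-cycle, and the cliques are the edges. Taking for $\B_{[x,y]}$ the set of the edges flipped by $r$, we see that the action of the automorphism group is a weak rotation system. By Theorem~\ref{thm:Main}, the graph is the Cayley graph of a periagroup, and all its vertex-groups have order two.
\end{proof}

\subsection{Local-to-global rigidity}

A graph with the same balls as $Y$ need not be mediangle, so Theorem~\ref{thm:Main} does not apply to it. Instead, we run the induction of Section~\ref{sec:Untwisted} in $Y$ and build the covering directly.

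\begin{proof}[Proof of Theorem~\ref{thm:LG}]
Write $Y=Y(\Gamma)$. Let $N$ be the largest diameter of a finite Coxeter graph whose Coxeter matrix is $\lambda|_{T\times T}$ for some $T\subset\Gamma$. It bounds the diameters of the polygons of $Y$ and of the cells given by Lemma~\ref{lem:Cell}. Put $R:=3N$, and let $X$ be a connected graph with the same balls of radius $R$ as $Y$.

A \emph{chart} at $x\in X$ is a rooted isomorphism $B(x,R)\to B(1,R)$. In $X$, we reserve the word polygon for convex even cycles of length at most $2N$. If a cycle of length at most $2N$ meets $B(x,N)$, then all the geodesics between its vertices lie in $B(x,R)$, and the same is true in $Y$. So a chart matches the cliques and polygons that meet $B(x,N)$ with those that meet $B(1,N)$. In particular, links are defined in $X$, two consecutive edges lie in at most one polygon, and (F2) holds.

A \emph{frame} based at $x$ is a rooted isomorphism $\varphi:B(x,1)\to B(1,1)$ inducing an isomorphism of links. Let $\Sigma$ be the group of the frames of $Y$ based at $1$. Each $\sigma\in\Sigma$ extends to an automorphism of $Y$: compose the standard colouring with the automorphism of $\Gamma$ induced by $\sigma$, and apply Proposition~\ref{prop:Colour}. Consequently, every frame of $X$ is the restriction of a chart.

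Let $s\in G_u\setminus\{1\}$. A frame $\varphi$ based at $x$ is \emph{$s$-adjacent} to a frame $\psi$ based at $y$ if:
\begin{itemize}
\item $y=\varphi^{-1}(s)$, and $\psi(c)=s^{-1}\varphi(c)$ for every $c$ in the clique of $[x,y]$;
\item $\psi(y')=\varphi(x')$ whenever $x',x,y,y'$ are consecutive on a polygon.
\end{itemize}
In this case, $\psi$ is $s^{-1}$-adjacent to $\varphi$. If moreover $\psi$ is $s'$-adjacent to $\chi$, where $s'\in G_u$ and $ss'\neq1$, then $\varphi$ is $ss'$-adjacent to $\chi$ by (F2). In $Y$, the frame $v\mapsto g^{-1}v$ based at $g$ is $s$-adjacent to the frame $v\mapsto(gs)^{-1}v$ based at $gs$, by (F5).

We will construct frames $\varphi_g$ of $X$, for $g\in Y$, such that $\varphi_g$ is $s$-adjacent to $\varphi_{gs}$ for every generator $s$. This suffices. Indeed, if $f(g)$ is the vertex at which $\varphi_g$ is based, then $f(gs)=\varphi_g^{-1}(s)$, so $f:Y\to X$ is a covering.

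Choose $\varphi_1$ arbitrarily. Suppose that the frames have been constructed on $B(1,n-1)$, and let $g$ be at distance $n$ from $1$. Let $P$ and $T$ be given by Lemma~\ref{lem:Cell} for $o=1$ and $z=g$, and let $b$ be the vertex of $P$ opposite to $g$. Extend $\varphi_b$ to a chart $\theta$. For $h\in P$, let $\varphi^0_h$ be the frame $v\mapsto h^{-1}b\,\theta(v)$, based at $\theta^{-1}(b^{-1}h)$. These frames satisfy the required adjacencies along all the edges of $P$, and $\varphi^0_b=\varphi_b$.

Set $G_T:=\bigcup_{u\in T}G_u$. Recall that $\lambda$ is finite on $T\times T$. So, if $\varphi$ is $s$-adjacent to $\psi$ with $s\in G_T$, then the restriction of $\varphi^{-1}$ to $G_T$ determines that of $\psi^{-1}$. By induction on $d(b,h)$, it follows that $\varphi_h=k(h)\varphi^0_h$ for every $h\in P\setminus\{g\}$, where $k(h)$ belongs to the subgroup $K\leq\Sigma$ that fixes $G_T$ pointwise.

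For $u\in T$, let $K_u$ be the normal subgroup of $K$ that fixes $\bigcup_{v\in\st(u)}G_v$ pointwise. Let $[h,hs]$ be an edge of $P$ of colour $u$, and let $k,k'\in K$. By the definition of adjacency, $k\varphi^0_h$ is $s$-adjacent to $k'\varphi^0_{hs}$ if and only if $k^{-1}k'\in K_u$. So the map $h\mapsto k(h)$ is admissible, and Lemma~\ref{lem:Extension} extends it to $g$. The frame $\varphi_g:=k(g)\varphi^0_g$ satisfies the required adjacencies along all the edges from $g$ to $B(1,n-1)$.

Finally, two adjacent vertices at distance $n$ from $1$ have a common neighbour in $B(1,n-1)$. The required adjacency between their frames then follows from the composition rule above. This completes the induction.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:Conclusion}

\paragraph{Rank of the cells.} Theorem~\ref{thm:Gated} involves only edges and polygons, whereas being untwisted is a condition on Coxeter cells of all ranks. In the graph of Proposition~\ref{prop:Twisted}, every edge admits a full colouring, so rank one is not enough.

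\begin{question}
Given $n\geq2$, is there a mediangle graph that is not untwisted, although all its Coxeter cells of rank at most $n$ admit full colourings?
\end{question}

\paragraph{Convex subgraphs.} We have not answered the second part of \cite[Question~7.3]{Gen}, which concerns convex rather than gated subgraphs of Coxeter graphs. The Holonomy Condition remains necessary for them, but the Angle Condition does not, as the example of the three hexagons shows.

\begin{question}
Can the convex subgraphs of Coxeter graphs be recognised among bipartite mediangle graphs by a local condition?
\end{question}

\begin{thebibliography}{CGK25}
\footnotesize

\bibitem[BaB94]{BaBr} W.~Ballmann and M.~Brin. Polygonal complexes and combinatorial group theory. \emph{Geom. Dedicata} 50 (1994), 165--191.

\bibitem[Bj\"o84]{Bjorner} A.~Bj\"orner. Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings. \emph{Adv. Math.} 52 (1984), 173--212.

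\bibitem[BjB05]{BB} A.~Bj\"orner and F.~Brenti. \emph{Combinatorics of Coxeter groups}. Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[CGK25]{CGK} V.~Chepoi, A.~Genevois and K.~Knauer. Cell structure of mediangle graphs. arXiv:2505.23293.

\bibitem[Dav08]{Davis} M.~Davis. \emph{The geometry and topology of Coxeter groups}. Princeton University Press, 2008.

\bibitem[dC99]{duCloux} F.~du Cloux. A transducer approach to Coxeter groups. \emph{J. Symbolic Comput.} 27 (1999), 311--324.

\bibitem[Gen20]{GenSpecial} A.~Genevois. Special cube complexes revisited: a quasi-median generalisation. arXiv:2002.01670.

\bibitem[Gen22]{Gen} A.~Genevois. Rotation groups, mediangle graphs, and periagroups: a unified point of view on Coxeter groups and graph products of groups. arXiv:2212.06421.

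\bibitem[Hag98]{Haglund} F.~Haglund. R\'eseaux de Coxeter--Davis et commensurateurs. \emph{Ann. Inst. Fourier} 48 (1998), 649--666.

\bibitem[HP98]{HP} F.~Haglund and F.~Paulin. Simplicit\'e de groupes d'automorphismes d'espaces \`a courbure n\'egative. \emph{Geom. Topol. Monogr.} 1 (1998), 181--248.

\bibitem[HW08]{HW} F.~Haglund and D.~Wise. Special cube complexes. \emph{Geom. Funct. Anal.} 17 (2008), 1551--1620.

\bibitem[Laz18]{Lazarovich} N.~Lazarovich. On regular CAT(0) cube complexes and the simplicity of automorphism groups of rank-one CAT(0) cube complexes. \emph{Comment. Math. Helv.} 93 (2018), 33--54.

\bibitem[Mar17]{Marc} T.~Marc. Mirror graphs: graph theoretical characterization of reflection arrangements and finite Coxeter groups. \emph{European J. Combin.} (2017). arXiv:1609.00591.

\bibitem[ST19]{ST} M.~de la Salle and R.~Tessera. Characterizing a vertex-transitive graph by a large ball. \emph{J. Topol.} 12 (2019). arXiv:1508.02247.

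\end{thebibliography}

\end{document}
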